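\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inrad}{\mathrm{inrad}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\capacity}{\mathrm{cap}}
\newcommand{\cl}{\overline}
\newcommand{\wkto}{\rightharpoonup}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Global H\"older solvability without barriers]
{Global H\"older solvability of quasilinear Poisson equations without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92; 35J25; 31C45}
\keywords{$p$-Laplacian, measure data, capacity density condition, growth lemma, boundary regularity}

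\begin{abstract}
We give a short proof of Hara's theorem that equations of $p$-Poisson type have globally
H\"older continuous solutions when the domain satisfies the capacity density condition and
the datum satisfies a Morrey condition on interior balls only.
The multiscale construction of supersolutions in the known proofs is replaced by one
absorption inequality, obtained from a growth lemma which we prove in full.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Main result}

This note gives a short proof of a theorem of Hara \cite[Theorem 1.1]{Hara}
on the Dirichlet problem
\begin{equation}\label{eqn:DE}
\begin{cases}
- \divergence \A(x, \nabla u) = \nu & \text{in } \Omega, \\
u = 0 & \text{on } \partial \Omega.
\end{cases}
\end{equation}
Here $n \ge 2$, $1 < p \le n$, the set $\Omega \subset \R^{n}$ is bounded and open,
and the signed Radon measure $\nu$ need only be locally finite in $\Omega$.
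The field $\A \colon \Omega \times \R^{n} \to \R^{n}$ is measurable in $x$ and continuous in $z$.
For some $L \ge 1$ and all $x \in \Omega$, it satisfies
\begin{gather}
\A(x, z) \cdot z \ge |z|^{p}, \qquad |\A(x, z)| \le L |z|^{p - 1}
\qquad (z \in \R^{n}), \label{eqn:structure}
\\
\left( \A(x, z_{1}) - \A(x, z_{2}) \right) \cdot (z_{1} - z_{2}) > 0
\qquad (z_{1} \ne z_{2}). \label{eqn:monotonicity}
\end{gather}
We call $u \in W^{1, p}_{\loc}(\Omega) \cap C(\cl{\Omega})$ a weak solution to \eqref{eqn:DE}
if the equation holds in distributions and $u$ vanishes at every boundary point.
For a compact subset $E$ of an open set $U$, the capacity $\capacity_{p}(E, U)$ is the infimum of
$\int |\nabla \varphi|^{p} \, dx$ over all $\varphi \in C_{c}^{\infty}(U)$ with $\varphi \ge 1$ on $E$.
We write $\delta(x) := \dist(x, \R^{n} \setminus \Omega)$ for $x \in \R^{n}$,
and $\inrad(\Omega) := \max \delta$.

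\begin{theorem}[Hara]\label{thm:main}
Let $\gamma > 0$, $M \ge 0$ and $n - p < \lambda \le n$, and put $\beta := (\lambda - n + p) / (p - 1)$.
Suppose that
\begin{equation}\label{eqn:CDC}
\capacity_{p}( \cl{B(\xi, R)} \setminus \Omega, B(\xi, 2R))
\ge
\gamma \, \capacity_{p}( \cl{B(\xi, R)}, B(\xi, 2R))
\end{equation}
for all $\xi \in \partial \Omega$ and $R > 0$, and that
\begin{equation}\label{eqn:morrey}
|\nu|(B(x, r)) \le M^{p - 1} r^{\lambda}
\quad \text{whenever } 0 < r < \delta(x) / 2.
\end{equation}
Then \eqref{eqn:DE} has exactly one weak solution $u \in W^{1, p}_{\loc}(\Omega) \cap C(\cl{\Omega})$, and
\begin{equation}\label{eqn:hoelder}
|u(x) - u(y)| \le C M \, \inrad(\Omega)^{\beta - \beta_{1}} |x - y|^{\beta_{1}}
\quad \text{for all } x, y \in \cl{\Omega}.
\end{equation}
The constants $C > 0$ and $0 < \beta_{1} \le \min\{ \beta, 1 \}$ are determined by
$n$, $p$, $L$, $\gamma$ and $\lambda$.
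\end{theorem}

\subsection{Background and contribution of the paper}

When the bound in \eqref{eqn:morrey} holds on all balls, H\"older continuity up to the boundary
belongs to the classical theory; see \cite{GZ, RZ, MZ}.
The difficulty in Theorem \ref{thm:main} is that nothing is assumed on balls which meet $\partial \Omega$.
For instance, if $\Omega$ is a ball and $1 \le a < p$, then $\delta^{-a} \, dx$ satisfies \eqref{eqn:morrey}
with $\lambda = n - a$, but has infinite mass near every boundary point.

We get around this with the following observation.
An upper bound for $(u - t)_{+}$ involves the datum only on the set $\{ u > t \}$.
If $|u| \le N \delta^{\beta_{1}}$ and $t = N (\epsilon R)^{\beta_{1}}$,
this set stays at distance $\epsilon R$ from the boundary,
so at scale $R$ it carries an ordinary Morrey measure.
One application of a growth lemma then shows that the best constant $N$ satisfies, after normalization,
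\begin{equation}\label{eqn:idea}
N \le \left( (1 - c) 4^{\beta_{1}} + \epsilon^{\beta_{1}} \right) N + C_{\epsilon},
\end{equation}
where $c > 0$ does not depend on $\epsilon$ or $\beta_{1}$.
Taking first $\beta_{1}$ and then $\epsilon$ small, we absorb the first term on the right.

\subsection{Comparison with known proofs}

The proof in \cite{Hara} extends the strong barriers of Ancona \cite{Ancona}; see also \cite{HaraBarrier}.
It starts from a global bound, the weak Harnack inequality, and interior and boundary H\"older estimates
for Morrey data.
It then solves auxiliary Dirichlet problems in boundary balls of all scales,
glues the solutions within each scale and across scales,
and compares approximate solutions with the resulting supersolution.
The recent weighted version \cite[Section 3]{HaraWeighted} follows the same plan.
For linear parabolic equations, \cite[Section 3]{HaraParabolic} mollifies the datum, as we do,
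and maximizes the quotient of the solution by a strong barrier, which has to be constructed first.

The proof below needs no barrier, no local Dirichlet problem and no gluing.
It also does without Harnack inequalities, Wolff potentials and quasicontinuous representatives,
and it uses comparison only for uniqueness.
No regularity theorem is quoted.
Beyond basic Sobolev space theory, we rely only on Adams' trace inequality and the Minty--Browder theorem.
The supersolution of \cite[Theorem 3.2]{Hara}, which is of interest in itself, is not recovered.

The closest work in method is that of Cho and Safonov \cite{CS}.
For linear equations under an exterior measure condition, they used growth lemmas in place of barriers
to obtain distance-weighted estimates with unbounded right-hand sides.
That strategy is theirs.
Our contribution is to carry it out, through \eqref{eqn:idea},
for nonlinear operators, measure data and the condition \eqref{eqn:CDC}.
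The growth lemma is a variant of estimates in \cite{GZ, RZ, MZ},
and we prove it by Moser's logarithmic argument \cite{Moser}.
The passage to the limit is Minty's method (see \cite[Chapter 2]{Lions}),
and the uniqueness argument is the usual one, also used in \cite{Hara, HaraWeighted}.

\subsection*{Organization of the paper}
Section \ref{sec:preliminaries} recalls three standard facts.
Section \ref{sec:apriori} proves \eqref{eqn:hoelder} for bounded data with compact support,
and Section \ref{sec:existence} deduces Theorem \ref{thm:main} by approximation.

\subsection*{Notation}
Balls are open, and $aB$ is the ball concentric with $B$ whose radius is $a$ times as large.
The Lebesgue measure of $E$ is $|E|$, and its indicator is $\mathbf{1}_{E}$.
Data and functions in $W_{0}^{1, p}(\Omega)$ are extended by zero to $\R^{n}$.
Suprema and oscillations over subsets of $\R^{n}$ are essential ones.
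Unless stated otherwise, $C$ depends only on $n$, $p$, $L$, $\gamma$ and $\lambda$.

\section{Preliminaries}\label{sec:preliminaries}

We begin with Adams' trace inequality (\cite{Adams}; see also \cite[Section 1.4.1]{Mazya}).
Let $1 < p_{0} < n$ and $n - p_{0} < \lambda \le n$, and set $q_{0} = \lambda p_{0} / (n - p_{0})$.
If a measure $\sigma \ge 0$ satisfies $\sigma(B(x, r)) \le r^{\lambda}$ for all balls, then
\[
\| \varphi \|_{L^{q_{0}}(\R^{n}; \sigma)}
\le C(n, p_{0}, \lambda) \| \nabla \varphi \|_{L^{p_{0}}(\R^{n})}
\quad \text{for all } \varphi \in C_{c}^{\infty}(\R^{n}).
\]
Since $\lambda > n - p$, we can take $p_{0} < p$ so close to $p$ that $q_{0} > p$.
H\"older's inequality and density then give the following form, with $\chi = q_{0} / p$.

\begin{lemma}\label{lem:adams}
There is $\chi = \chi(n, p, \lambda) > 1$ with the following property.
If $\sigma \ge 0$ is absolutely continuous and $\sigma(B(x, r)) \le r^{\lambda}$ for all balls, then
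\[
\left( \int |\varphi|^{p \chi} \, d \sigma \right)^{1 / \chi}
\le C \int |\nabla \varphi|^{p} \, dx
\quad \text{for all } \varphi \in W_{0}^{1, p}(B(0, 4)).
\]
\end{lemma}

The condition \eqref{eqn:CDC}, assumed from now on, enters only through
Maz'ya's form of the Poincar\'e inequality \cite{Mazya}.

\begin{lemma}\label{lem:poincare}
Let $B$ be a ball of radius $1$.
Suppose either that $v \in W^{1, p}(2B)$ vanishes on at least half of $2B$ in measure,
or that $v \in W_{0}^{1, p}(\Omega)$ and $B$ is centered on $\partial \Omega$.
Then $\| v \|_{L^{p}(2B)} \le C \| \nabla v \|_{L^{p}(2B)}$.
\end{lemma}

\begin{proof}
Let $\bar{v}$ be the mean of $v$ on $2B$.
As $\| v - \bar{v} \|_{L^{p}(2B)} \le C \| \nabla v \|_{L^{p}(2B)}$, it suffices to bound $|\bar{v}|$.
In the first case, $\frac{1}{2} |2B| \, |\bar{v}|^{p} \le \int_{2B} |v - \bar{v}|^{p} \, dx$.
In the second, we may assume that $v \in C_{c}^{\infty}(\Omega)$.
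Fix $\eta \in C_{c}^{\infty}(2B)$ equal to $1$ on $\cl{B}$.
Then $\eta (\bar{v} - v) = \bar{v}$ on $\cl{B} \setminus \Omega$, so
\[
|\bar{v}|^{p} \, \capacity_{p}(\cl{B} \setminus \Omega, 2B)
\le \int |\nabla (\eta (\bar{v} - v))|^{p} \, dx
\le C \int_{2B} |\nabla v|^{p} \, dx.
\]
By \eqref{eqn:CDC}, the capacity is at least $1 / C$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For every $f \in L^{\infty}(\Omega)$, there is $u \in W_{0}^{1, p}(\Omega) \cap L^{\infty}(\Omega)$ such that
\begin{equation}\label{eqn:weak}
\int_{\Omega} \A(x, \nabla u) \cdot \nabla \varphi \, dx = \int_{\Omega} f \varphi \, dx
\quad \text{for all } \varphi \in W_{0}^{1, p}(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side defines a bounded, continuous, monotone and coercive map
from $W_{0}^{1, p}(\Omega)$ to its dual.
Such a map is onto by the Minty--Browder theorem \cite[Chapter 2, Th\'eor\`eme 2.1]{Lions}.
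For boundedness we recall Stampacchia's argument.
Let $y(k) = \int (|u| - k)_{+} \, dx$ and $a(k) = |\{ |u| > k \}|$ for $k > 0$, so that $y' = -a$ a.e.
The Sobolev and H\"older inequalities and the test function $(|u| - k)_{+} \sgn u$ give
\[
y \le C a^{1 / n + 1 / p'} \| \nabla (|u| - k)_{+} \|_{L^{p}}
\le C a^{1 / n + 1 / p'} \left( \| f \|_{L^{\infty}} \, y \right)^{1 / p},
\]
where $p' = p / (p - 1)$.
Thus $y^{n / (n + p')} \le - C_{f} \, y'$ with $C_{f}$ depending also on $f$,
which forces $y(k) = 0$ for large $k$.
\end{proof}

We shall use two symmetries of \eqref{eqn:weak}.
First, $-u$ solves it with the field $-\A(x, -z)$ and the datum $-f$.
Second, let $K, R > 0$, $x_{0} \in \R^{n}$ and $b = K R^{\beta - 1}$, and put
\begin{equation}\label{eqn:scaling}
\begin{gathered}
\tilde{u}(x) = \frac{u(x_{0} + R x)}{K R^{\beta}},
\qquad
\tilde{f}(x) = R \, b^{1 - p} f(x_{0} + R x),
\\
\tilde{\A}(x, z) = b^{1 - p} \A(x_{0} + R x, b z).
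\end{gathered}
\end{equation}
These satisfy \eqref{eqn:weak} on $(\Omega - x_{0}) / R$.
Neither operation changes $L$ or $\gamma$.
Because $\lambda = n - p + \beta (p - 1)$, a bound $K^{p - 1} r^{\lambda}$ for integrals of $|f|$
over balls of radius $r$ turns into the bound $r^{\lambda}$ for $|\tilde{f}|$.

\section{An a priori estimate}\label{sec:apriori}

This section is devoted to the following estimate.
Its proof does not use \eqref{eqn:monotonicity}.

\begin{theorem}\label{thm:apriori}
Let $M > 0$, and let $f \in L^{\infty}(\Omega)$ have compact support in $\Omega$ and satisfy
\begin{equation}\label{eqn:morrey_f}
\int_{B(x, r)} |f| \, dy \le M^{p - 1} r^{\lambda}
\quad \text{whenever } 0 < r < \delta(x) / 4.
\end{equation}
If $u \in W_{0}^{1, p}(\Omega) \cap L^{\infty}(\Omega)$ solves \eqref{eqn:weak},
then $u$ has a representative which vanishes on $\partial \Omega$ and satisfies \eqref{eqn:hoelder},
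with $C$ and $0 < \beta_{1} \le \min\{ \beta, 1 \}$ determined by $n$, $p$, $L$, $\gamma$ and $\lambda$.
\end{theorem}

One growth lemma serves both in the interior and at the boundary.
Note that its hypothesis concerns $f$ only on $\{ u > t \}$, and that $c$ does not depend on $K$.

\begin{lemma}\label{lem:growth}
Let $f \in L^{\infty}(\Omega)$, and let $u \in W_{0}^{1, p}(\Omega) \cap L^{\infty}(\Omega)$ solve \eqref{eqn:weak}.
Let a ball $B$ of radius $R$ and a level $t \in \R$ satisfy one of the conditions
\begin{enumerate}
\item[(a)] $4B \subset \Omega$ and $|\{ u \le t \} \cap 2B| \ge \frac{1}{2} |2B|$;
\item[(b)] $B$ is centered on $\partial \Omega$ and $t \ge 0$.
\end{enumerate}
Suppose that, for some $K > 0$,
\begin{equation}\label{eqn:level_morrey}
\int_{B(x, r) \cap 4B \cap \{ u > t \}} |f| \, dy \le K^{p - 1} r^{\lambda}
\quad \text{for all } x \in \R^{n}, \ r > 0.
\end{equation}
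Then, with $c = c(n, p, L, \gamma, \lambda) \in (0, 1)$,
\begin{equation}\label{eqn:growth}
\sup_{B} u \le (1 - c) \sup_{4B} u + c \, t + K R^{\beta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:scaling}, we may take $B = B(0, 1)$ and $K = 1$.
We may also assume that $T := \sup_{4B} u > t$, since otherwise \eqref{eqn:growth} is trivial.
Put
\[
H := T - t + 1,
\qquad
h := \max\{ H - (u - t)_{+}, 1 \},
\qquad
v := 1 + \log (H / h).
\]
Then $1 \le h \le H$, and $v \ge 1$ is bounded.
Almost everywhere in $4B$, we have $\nabla u = - \nabla h = h \nabla v$ on $\{ u > t \}$,
while $h = H$ and $\nabla v = 0$ on $\{ u \le t \}$.
The measure
\[
d \sigma := \mathbf{1}_{4B} \left( 1 + |f| \mathbf{1}_{\{ u > t \}} \right) dx
\]
satisfies $\sigma(B(x, r)) \le C r^{\lambda}$ for all balls, by \eqref{eqn:level_morrey} and $0 < \lambda \le n$.
Hence Lemma \ref{lem:adams} applies to $\sigma / C$.

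For $s \ge 0$ and $0 \le \eta \in C_{c}^{\infty}(4B)$, test \eqref{eqn:weak} with
\[
\varphi = \eta^{p} v^{s} \left( h^{1 - p} - H^{1 - p} \right).
\]
This is $\eta^{p}$ times a Lipschitz function of $u$ which vanishes for $u \le t$,
so $\varphi \in W_{0}^{1, p}(\Omega)$ in both cases (a) and (b).
The term in which $v^{s}$ is differentiated is nonnegative, and we drop it.
Using \eqref{eqn:structure} and $0 \le h^{1 - p} - H^{1 - p} \le h^{1 - p} \le 1$, we get
\[
(p - 1) \int \eta^{p} v^{s} |\nabla v|^{p} \, dx
\le
p L \int \eta^{p - 1} |\nabla \eta| \, v^{s} |\nabla v|^{p - 1} \, dx
+ \int \eta^{p} v^{s} \, d \sigma.
\]
Young's inequality gives, with $C$ independent of $s$,
\begin{equation}\label{eqn:energy}
\int \eta^{p} v^{s} |\nabla v|^{p} \, dx
\le C \int \left( \eta^{p} + |\nabla \eta|^{p} \right) v^{s} \, d \sigma.
\end{equation}

Let $B_{j} := (1 + 2^{-j - 1}) B$ and $q_{j} := p \chi^{j}$ for $j \ge 0$.
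Taking $s = 0$ in \eqref{eqn:energy}, we find $\| \nabla v \|_{L^{p}(2B)} \le C$.
In case (a), $v - 1$ vanishes on half of $2B$; in case (b), it belongs to $W_{0}^{1, p}(\Omega)$.
Thus $\| v \|_{W^{1, p}(2B)} \le C$ by Lemma \ref{lem:poincare}.
Applying Lemma \ref{lem:adams} to $v$ times a cutoff between $B_{0}$ and $2B$, we obtain
\begin{equation}\label{eqn:start}
\| v \|_{L^{p}(B_{0}; \sigma)} \le C.
\end{equation}
Next, for $q \ge p$, Lemma \ref{lem:adams} and \eqref{eqn:energy} with $s = q - p$ yield
\[
\left( \int (\eta^{p} v^{q})^{\chi} \, d \sigma \right)^{1 / \chi}
\le C \int |\nabla (\eta v^{q / p})|^{p} \, dx
\le C q^{p} \int \left( \eta^{p} + |\nabla \eta|^{p} \right) v^{q} \, d \sigma.
\]
Take $q = q_{j}$ and a cutoff $\eta$ between $B_{j + 1}$ and $B_{j}$ with $|\nabla \eta| \le C 2^{j}$. Then
\[
\| v \|_{L^{q_{j + 1}}(B_{j + 1}; \sigma)}
\le C^{(j + 1) / q_{j}} \| v \|_{L^{q_{j}}(B_{j}; \sigma)}.
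\]
Since $\sum_{j} (j + 1) / q_{j} < \infty$, this and \eqref{eqn:start} give $\sup_{B} v \le C_{0}$,
where $C_{0} = C_{0}(n, p, L, \gamma, \lambda)$.
With $c := e^{-C_{0}}$, we conclude that $h \ge c H$ a.e.\ in $B$. Therefore
\[
u - t \le H - h \le (1 - c) H \le (1 - c)(T - t) + 1
\quad \text{a.e.\ in } B,
\]
which is \eqref{eqn:growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
By \eqref{eqn:scaling}, we may assume that $M = \inrad(\Omega) = 1$.
With $c$ from Lemma \ref{lem:growth}, fix first $0 < \beta_{1} \le \min\{ \beta, 1 \}$
and then $0 < \epsilon < 1$ so that
\[
\kappa := (1 - c) 4^{\beta_{1}} < 1,
\qquad
\kappa + \epsilon^{\beta_{1}} < 1.
\]
There is $K = K(n, p, \epsilon)$ such that, for every $R > 0$ and every ball $B$ of radius $R$,
\begin{equation}\label{eqn:covering}
\int_{B(x, r) \cap 4B \cap \{ \delta \ge \epsilon R \}} |f| \, dy \le K^{p - 1} r^{\lambda}
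\quad \text{for all } x \in \R^{n}, \ r > 0.
\end{equation}
Indeed, the set of integration lies in a ball of radius $r' = \min\{ r, 4R \}$.
It is therefore covered by at most $C(n) \epsilon^{-n}$ balls of radius $\epsilon r' / 20$ centered in it,
and \eqref{eqn:morrey_f} applies to each of them.

\smallskip
\emph{Step 1: decay at the boundary.}
Let $0 < \rho < 1$ be so small that $f = 0$ on $\{ \delta < \rho \}$, and set
\[
m(R) := \sup_{\{ \delta < R \}} |u|,
\qquad
N := \sup \left\{ R^{-\beta_{1}} m(R) \colon R \ge \rho \right\}.
\]
Then $N$ is finite because $u$ is bounded.
For every $s > 0$,
\begin{equation}\label{eqn:key}
f = 0 \quad \text{a.e.\ on } \{ |u| > N s^{\beta_{1}} \} \cap \{ \delta < s \}.
\end{equation}
For $s \ge \rho$ this set is null by the definition of $N$,
and for $s < \rho$ it lies in $\{ \delta < \rho \}$.

Let $B$ be centered on $\partial \Omega$ with radius $R \in [\rho, 2]$,
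and let $t := N (\epsilon R)^{\beta_{1}}$.
By \eqref{eqn:covering} and \eqref{eqn:key} with $s = \epsilon R$,
the hypothesis \eqref{eqn:level_morrey} holds for both $u$ and $-u$.
Case (b) of Lemma \ref{lem:growth} gives
\[
\sup_{B} |u|
\le (1 - c) \, m(4R) + t + K R^{\beta}
\le \left( (\kappa + \epsilon^{\beta_{1}}) N + 2^{\beta} K \right) R^{\beta_{1}}.
\]
Countably many such balls cover $\Omega \cap \{ \delta < R \}$, so $m(R)$ obeys the same bound.
As $m(R) = m(2)$ for $R \ge 2$, it follows that
\[
N \le (\kappa + \epsilon^{\beta_{1}}) N + 2^{\beta} K.
\]
Hence $N \le C$, independently of $\rho$. Letting $\rho \to 0$, we obtain
\begin{equation}\label{eqn:decay}
m(R) \le C R^{\beta_{1}} \quad \text{for all } R > 0.
\end{equation}

\smallskip
\emph{Step 2: oscillation on arbitrary balls.}
Fix $x \in \R^{n}$, and write $B = B(x, R)$ and $\omega(R) := R^{-\beta_{1}} \osc_{B} u$.
If $R \ge \delta(x) / 5$, then $B \subset \{ \delta < 6R \}$, and $\omega(R) \le C$ by \eqref{eqn:decay}.
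If $R < \delta(x) / 5$, then $R < 1$ and $4B \subset \{ \delta \ge R \}$,
so \eqref{eqn:covering} implies \eqref{eqn:level_morrey} for $\pm u$ at every level.
Let $t$ be a median of $u$ on $2B$.
Apply case (a) of Lemma \ref{lem:growth} to $(u, t)$ and to $(-u, -t)$, and add the results.
The terms containing $t$ cancel, leaving
\[
\omega(R) \le \kappa \, \omega(4R) + 2K.
\]
We iterate until the radius is at least $\delta(x) / 5$, and find that
$\omega(R) \le C + 2K / (1 - \kappa)$ for all $R > 0$.
Thus $|u(x) - u(y)| \le C |x - y|^{\beta_{1}}$ at all Lebesgue points $x, y \in \R^{n}$,
and $u$ has a continuous representative satisfying \eqref{eqn:hoelder}.
Each set $\{ \delta < R \}$ is an open neighborhood of $\partial \Omega$,
so this representative vanishes on $\partial \Omega$ by \eqref{eqn:decay}.
\end{proof}

\section{Existence and uniqueness of H\"older continuous solutions}\label{sec:existence}

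It remains to approximate $\nu$ by data to which Theorem \ref{thm:apriori} applies.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.}
If $M = 0$, take $u = 0$. Suppose that $M > 0$.
Let $\phi_{k} \ge 0$ be a standard mollifier supported in $B(0, 1 / k)$, and put
\[
f_{k} := \phi_{k} * \left( \mathbf{1}_{\{ \delta > 4 / k \}} \nu \right).
\]
Then $f_{k}$ is smooth and supported in $\{ \delta \ge 3 / k \}$,
and $f_{k} \to \nu$ as distributions on $\Omega$.
If $r < \delta(x) / 4$ and $B(x, r)$ meets the support of $f_{k}$, then $\delta(x) > 2 / k$.
In that case $\delta(x') > \delta(x) / 2 > 2r$ for all $x' \in B(x, 1 / k)$, and \eqref{eqn:morrey} gives
\[
\int_{B(x, r)} |f_{k}| \, dy
\le \int \phi_{k}(x - x') \, |\nu|(B(x', r)) \, dx'
\le M^{p - 1} r^{\lambda}.
\]
So every $f_{k}$ satisfies \eqref{eqn:morrey_f}.
In particular, $\{ f_{k} \}$ is bounded in $L^{1}_{\loc}(\Omega)$.

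Let $u_{k}$ be the solution with datum $f_{k}$ given by Lemma \ref{lem:bounded}.
By Theorem \ref{thm:apriori} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\cl{\Omega}$
to a function $u$ which vanishes on $\partial \Omega$ and satisfies \eqref{eqn:hoelder}.
For $0 \le \eta \in C_{c}^{\infty}(\Omega)$, the test function $\eta^{p} u_{k}$ gives
\[
\int \eta^{p} |\nabla u_{k}|^{p} \, dx
\le C \int \left( |u_{k}|^{p} |\nabla \eta|^{p} + \eta^{p} |u_{k}| |f_{k}| \right) dx,
\]
and the right-hand side is bounded in $k$.
Hence $u \in W^{1, p}_{\loc}(\Omega)$ and, along a further subsequence,
$\nabla u_{k} \wkto \nabla u$ in $L^{p}_{\loc}(\Omega)$ and
$F_{k} := \A(x, \nabla u_{k}) \wkto F$ in $L^{p'}_{\loc}(\Omega)$.
The limit satisfies $- \divergence F = \nu$.

To identify $F$, test with $\eta (u_{k} - u)$. By uniform convergence,
\[
\int \eta F_{k} \cdot \nabla (u_{k} - u) \, dx
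= \int (u_{k} - u) \left( \eta f_{k} - F_{k} \cdot \nabla \eta \right) dx \to 0.
\]
Thus $\int \eta F_{k} \cdot \nabla u_{k} \, dx \to \int \eta F \cdot \nabla u \, dx$.
For each $z \in \R^{n}$, \eqref{eqn:monotonicity} now shows that
\[
0 \le \int \eta \left( F_{k} - \A(x, z) \right) \cdot (\nabla u_{k} - z) \, dx
\to \int \eta \left( F - \A(x, z) \right) \cdot (\nabla u - z) \, dx.
\]
Since $\eta$ is arbitrary, for a.e.\ $x$ we have $(F(x) - \A(x, z)) \cdot (\nabla u(x) - z) \ge 0$
for all $z \in \mathbb{Q}^{n}$, and by continuity for all $z \in \R^{n}$.
Take $z = \nabla u(x) - \tau e$ with $e \in \R^{n}$, divide by $\tau > 0$, and let $\tau \to 0$.
As $e$ is arbitrary, $F(x) = \A(x, \nabla u(x))$.
Therefore $u$ is a weak solution to \eqref{eqn:DE}.

\smallskip
\emph{Uniqueness.}
Let $u, v \in W^{1, p}_{\loc}(\Omega) \cap C(\cl{\Omega})$ be weak solutions, and let $\tau > 0$.
The function $\varphi = (u - v - \tau)_{+}$ has compact support in $\Omega$ and belongs to $W^{1, p}(\Omega)$.
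By mollification, it is admissible in the difference of the two equations, in which $\nu$ cancels. Hence
\[
\int_{\{ u - v > \tau \}}
\left( \A(x, \nabla u) - \A(x, \nabla v) \right) \cdot (\nabla u - \nabla v) \, dx = 0.
\]
By \eqref{eqn:monotonicity}, $\nabla \varphi = 0$ a.e., and so $\varphi = 0$.
Letting $\tau \to 0$ gives $u \le v$, and $u = v$ follows by symmetry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
D.~R. Adams.
Traces of potentials arising from translation invariant operators.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3)}, 25:203--217, 1971.

\bibitem{Ancona}
A.~Ancona.
On strong barriers and an inequality of Hardy for domains in $\R^{n}$.
\emph{J. London Math. Soc. (2)}, 34:274--290, 1986.

\bibitem{CS}
S.~Cho and M.~Safonov.
H\"older regularity of solutions to second-order elliptic equations in nonsmooth domains.
\emph{Bound. Value Probl.}, Art. ID 57928, 24 pp., 2007.

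\bibitem{GZ}
R.~Gariepy and W.~P. Ziemer.
A regularity condition at the boundary for solutions of quasilinear elliptic equations.
\emph{Arch. Rational Mech. Anal.}, 67:25--39, 1977.

\bibitem{Hara}
T.~Hara.
Global H\"older solvability of linear and quasilinear Poisson equations.
arXiv:2311.09701, 2023.

\bibitem{HaraBarrier}
T.~Hara.
Strong barriers for weighted quasilinear equations.
\emph{Ann. Fenn. Math.}, 49:529--545, 2024.

\bibitem{HaraWeighted}
T.~Hara.
Weighted and nonlocal Poisson equations on domains with capacity density conditions.
arXiv:2610.32070, 2026.

\bibitem{HaraParabolic}
T.~Hara.
Global H\"older solvability for parabolic equations with interior Morrey data.
arXiv:2610.37528, 2026.

\bibitem{Lions}
J.-L. Lions.
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}.
Dunod; Gauthier-Villars, Paris, 1969.

\bibitem{MZ}
J.~Mal\'y and W.~P. Ziemer.
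\emph{Fine regularity of solutions of elliptic partial differential equations}.
Mathematical Surveys and Monographs 51. American Mathematical Society, Providence, RI, 1997.

\bibitem{Mazya}
V.~Maz'ya.
\emph{Sobolev spaces with applications to elliptic partial differential equations}.
Grundlehren der mathematischen Wissenschaften 342. Springer, Heidelberg, second edition, 2011.

\bibitem{Moser}
J.~Moser.
A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations.
\emph{Comm. Pure Appl. Math.}, 13:457--468, 1960.

\bibitem{RZ}
J.-M. Rakotoson and W.~P. Ziemer.
Local behavior of solutions of quasilinear elliptic equations with general structure.
\emph{Trans. Amer. Math. Soc.}, 319:747--764, 1990.

\end{thebibliography}

\end{document}
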